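\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{reminder}[1]{\medskip\noindent\textbf{Reminder of #1.}\itshape}{\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{Fine-Grained Average-Case Hardness up to Logarithmic Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A standard way to show that a fine-grained problem is hard on average is to write its output as a low-degree polynomial in its $n$ input bits. Dalirrooyfard, Lincoln and Vassilevska Williams [FOCS 2020] made this into a general framework. It requires a strongly $d$-partite polynomial of degree $d=o(\lg n/\lg\lg n)$, and an average-case algorithm whose error is below $(\lg n\lg\lg n)^{-d}$. They asked whether the degree bound and the partiteness condition can be relaxed.

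We give a worst-case to average-case reduction with $n^{o(1)}$ overhead for \emph{every} polynomial of degree $d=o(\lg n)$, over every Abelian group. This degree range is optimal for black-box reductions. The input bits may have any constant bias $\mu$. With $\alpha=\min(\mu,1-\mu)$, the reduction tolerates error $\frac12((1-\eps)\alpha)^d$ for any constant $\eps>0$. In the degree range of the original framework it tolerates error $(\frac12-\eps)\alpha^d$, while error $\frac12\alpha^d$ is impossible.

For partite polynomials, and for integer polynomials with polynomially bounded values, the error $\frac12((1-\eps)\alpha)^d$ is corrected with only $2^{O(d)}(\lg n)^{1+\gamma}$ calls, for any constant $\gamma>0$. As an application, the counting versions of the factored problems are as hard on average as in the worst case for any $g=o(\lg n)$ groups, with error tolerance $2^{-O(g)}$.
\end{abstract}

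\section{Introduction}

Fine-grained complexity compares the exact running times of problems through reductions with very little overhead. Its average-case branch, motivated in part by cryptography, looks for reductions that turn an algorithm for random inputs into an almost equally fast algorithm for all inputs. Many such reductions go through low-degree polynomials \cite{BRSV17,GR18,BBB19}. A polynomial is easy to self-reduce to random points over a large field. Combinatorial problems take \emph{bits} as input, however, and returning from field elements to random bits is expensive.

Boix-Adser\`a, Brennan and Bresler \cite{BBB19} did this for counting cliques by expanding each field element in binary. Dalirrooyfard, Lincoln and Vassilevska Williams \cite[Theorem 1.20]{DLV20} generalized the argument to all \emph{good low-degree polynomials}. These are polynomials over a prime field of size $n^{O(1)}$, of degree $d=o(\lg n/\lg\lg n)$, whose variables split into $d$ parts so that each monomial has exactly one variable from each part. For constant $\mu$, an algorithm with error $o((\lg n\lg\lg n)^{-d})$ on independent $\Ber[\mu]$ bits then gives a worst-case algorithm with $n^{o(1)}$ overhead. This theorem is the basis of their average-case hardness results for factored problems. Their open problems include the following question:
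\emph{can the framework handle higher degree, and polynomials that are not strongly partite?}

There has been progress on parts of this question. For $\mu=1/2$, Dalirrooyfard, Lincoln, Saha and Vassilevska Williams \cite{DLSV25} allow monomials with at most one variable from each part. For integer values in $[-M,M]$ they tolerate error $2^{-d-2}(d+\lg M)^{-d}$ with overhead $(2d+2\lg M)^d$. Over $\mathbb F_2$ they need no partiteness and have overhead $O(2^d)$.

In coding theory the same task is called local correction over the Boolean cube. Bafna, Srinivasan and Sudan \cite{BSS20} solved it with constantly many queries for constant degree and constant characteristic. For $\mu=1/2$ and \emph{constant} $d$, Amireddy, Behera, Paraashar, Srinivasan and Sudan \cite{ABPSS24,ABPSS25} handle all polynomials over all Abelian groups, with error $2^{-d-1}-\eps$ and $\tilde O(\lg n)^d$ queries. An extension to constant-size grids, again for constant degree, appears in \cite{ABSS25a}. Much larger error can be tolerated for particular problems, such as matrix multiplication and the parity of triangles, by using their special structure \cite{HS23,CMS26,GNSSS26}.

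For exact counting, the general reductions above all pay a factor of about $(\lg n)^d$. This factor becomes polynomial at $d=\lg n/\lg\lg n$. We remove it, and this lets us determine the full range of degrees in which a general fine-grained reduction exists. Our reductions are unconditional, so they are unaffected by the recent refutation of the 3SUM and APSP hypotheses \cite{AV26}.

\subsection{Results for low-degree polynomials}

Throughout, $\gamma\in(0,1]$ is an arbitrarily small constant, and $\alpha=\min(\mu,1-\mu)$. A polynomial is \emph{$d$-partite} if its variables are split into $d$ known parts and each monomial has at most one variable from each part.

\begin{theorem}\label{thm:main}
Let $G$ be an Abelian group and let $f:\{0,1\}^n\to G$ be a polynomial of degree at most $d$. Let $0<\mu<1$ and $0<\eps\le 1/2$. Suppose that an algorithm $A$ satisfies
\[
\Pr_{x\sim\Ber[\mu]^n}[A(x)\ne f(x)]\le \tfrac12\big((1-\eps)\alpha\big)^d .
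\]
Then a randomized algorithm computes $f$ on every input with probability at least $2/3$, using at most
\[
N=(\eps\alpha)^{-O(d)}\,\Phi^{1+\gamma}
\]
calls to $A$ and $N\cdot n\cdot\polylog(nN)$ further steps. Here we may take
\begin{enumerate}
\item[(a)] $\Phi=(2+\frac{\lg n}{d})^d$ for every $f$;
\item[(b)] $\Phi=\lg n$ if $f$ is $d$-partite;
\item[(c)] $\Phi=\lg M$ if $G=\Z$ and $|f(x)|\le M$ for all $x$.
\end{enumerate}
The hidden constants depend only on $\gamma$.
\end{theorem}

Good low-degree polynomials fall under case (b). Counting problems with polynomially bounded output fall under case (c), whether or not they are partite. The fine-grained consequence needs neither condition.

\begin{corollary}\label{cor:framework}
Let $0<\mu<1$ and $0<\eps\le 1/2$ be constants. Suppose that the output of a problem $P$ is a polynomial of degree at most $d$ in its $n$ input bits, over $\Z$ or $\mathbb F_p$, and has $n^{o(1)}$ bits. Let $A$ run in time $T(n)$ and solve $P$ on $\Ber[\mu]^n$ with error $\delta$. Then $P$ can be solved in the worst case in time $n^{o(1)}(T(n)+n)$, with error $2^{-\lg^2 n}$, if either
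\begin{enumerate}
\item[(i)] $d=o(\lg n)$ and $\delta\le\frac12((1-\eps)\alpha)^d$, or
\item[(ii)] $d=o(\lg n/\lg\lg n)$ and $\delta\le(\frac12-\eps)\alpha^d$.
\end{enumerate}
\end{corollary}

Call a reduction \emph{black-box} if, like ours, it has access to $f$ only through $A$. For such reductions the degree range in (i) and the error in (ii) are optimal.

\begin{theorem}\label{thm:lower}
Let $n\ge d$, and consider a black-box reduction that works for all $d$-partite polynomials over $\Z$ with values in $\{0,1\}$. It cannot tolerate error $\frac12\alpha^d$. If it tolerates error $d\,e^{-\alpha\lfloor n/d\rfloor/12}$, then it makes at least $\frac13(3\alpha/2)^{-d}$ calls.
\end{theorem}

So at $d=\Theta(\lg n)$ the overhead must be $n^{\Omega(1)}$, even if the error is only $e^{-\Omega(n/\lg n)}$. Moreover, $\Omega(\lg n/\lg\lg n)$ calls are needed already for $d=1$, $\mu=1/2$ and $G=\mathbb R$ \cite{BSS20}. Thus neither the exponential factor nor the logarithmic factor in case (b) can be dropped.

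One gap remains in the fine-grained statement. For degrees between $\lg n/\lg\lg n$ and $o(\lg n)$, we reach the threshold $\frac12\alpha^d$ only up to the factor $(1-\eps)^d$.

\subsection{Results for factored problems}

The factored problems of \cite{DLV20} take vectors made of $g$ subsets of $\{0,1\}^b$. We recall them in Section~\ref{sec:impl}. They include the factored versions of $k$-OV, $k$-SUM, $k$-XOR and zero-$k$-clique. Theorems 1.3 and 1.5 of \cite{DLV20} require $g=o(\lg n/\lg\lg n)$ and error $(\lg n\lg\lg n)^{-\Theta(g)}$. We improve both parameters.

\begin{corollary}\label{cor:factored}
Let $k,\mu,\eps$ be constants and let $b,g=o(\lg n)$. Let $P$ be $\#\mathrm{F}k\text{-}\mathfrak f$ with $d=kg$, or $\#\mathrm{F}\mathfrak fk\mathrm C$ with $d=\binom k2g$. A time $T(n)$ algorithm for $P$ with error $\frac12((1-\eps)\alpha)^d$ on $\Ber[\mu]$ inputs gives a worst-case algorithm that makes $2^{O(g)}(\lg n)^{1+\gamma}$ calls to it. The total time is $n^{o(1)}(T(n)+I)$, where $I$ is the input length. If $g=o(\lg n/\lg\lg n)$, this time bound holds with error $(\frac12-\eps)\alpha^d$.
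\end{corollary}

\subsection{Techniques}

We follow the outline of \cite{ABPSS24,ABPSS25}. We first reduce the error of $A$. We then recover $f(x)$ from points that are each almost uniform. These points come from hashing the coordinates into a space with geometrically decreasing weights, so that the number of weight levels is $t\approx\lg n$. Three ideas keep the cost low when $d$ grows.

\paragraph{Nested measures.}
With $\Theta(d)$ variables on each of the $t$ levels, ordinary interpolation uses $\binom{\Theta(dt)}{d}$ points, which is again about $(\lg n)^d$. Averaging over the variables of a level would leave only $t$ variables, but the averages are just as expensive to evaluate. We replace averaging by a sequence of \emph{signed} measures. The $s$th measure uses only $2s-1$ variables, yet the sequence preserves degree. This brings the cost down to $2^{O(d)}\binom{t+d+1}{d}$.

\paragraph{Fast multiplication.}
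The binary expansion in \cite{BBB19,DLV20} multiplies $d$ numbers of $t$ bits by the schoolbook method, with $t^d$ products. For partite polynomials we use Toom's evaluation and interpolation method \cite{Too63} recursively, and need $2^{O(d)}t^{1+\gamma}$ products.

\paragraph{Confidence instead of a union bound.}
A union bound over the queries would lose a large factor in the error. We attach a confidence to every intermediate value and keep the minimum, as in Forney's generalized minimum distance decoding \cite{For66}. This lets us compose Reed's decoder \cite{Ree54}, the interpolation step and a change of bias at almost no loss.

\subsection{Organization of the Paper}
Section~\ref{sec:prelims} defines the query patterns that we need, which we call designs. Section~\ref{sec:general} builds them for arbitrary polynomials, and Section~\ref{sec:partite} builds smaller ones for partite polynomials. Section~\ref{sec:errors} handles the errors and proves Theorem~\ref{thm:main}. Section~\ref{sec:impl} proves the corollaries and the lower bounds. Section~\ref{sec:future} lists open problems.

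\section{Preliminaries}\label{sec:prelims}

\subsection{Polynomials and the Model}

We assume $d\ge1$ and $n,M\ge2$. A function $f:\{0,1\}^n\to G$ has degree at most $d$ if $f(x)=\sum_{|S|\le d}a_S\prod_{i\in S}x_i$ with $a_S\in G$. We identify sets with their indicator vectors. Replacing variables by constants, variables or negated variables does not increase the degree. By M\"obius inversion, every value of $f$ is an explicit integer combination of its values on any Hamming ball of radius $d$.

The algorithm $A$ may be randomized, and its error is taken over both the input and its coins. An addition, subtraction or equality test in $G$ counts as one step. In case (c), so does a multiplication or a division with remainder. We assume that we can sample from explicit distributions that depend on $\mu$. Sampling them with $O(\lg(nN))$ bits of precision changes the success probability negligibly.

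We will use the following estimate, which follows from $1+u\le e^u$ after scaling $u$ by a constant:
\begin{equation}\label{eq:binom}
(1+s/d)^d\le 2^{O(d)}\,2^{\gamma s}\qquad\text{for all } s\ge0 .
\end{equation}

\subsection{Designs}

\begin{definition}
A \emph{$(d,t)$-design} of size $q$ consists of a finite probability space $(\Omega,w)$, sets $Y_1,\dots,Y_q\subseteq\Omega$ with $|w(Y_j)-\frac12|\le2^{-t}$, and integers $c_1,\dots,c_q$, such that
\[
h(\emptyset)=\sum_{j=1}^q c_j\,h(Y_j)
\]
for every polynomial $h$ of degree at most $d$ on the subsets of $\Omega$, over every Abelian group. We use two variants.
\begin{itemize}
\item In an \emph{exact design modulo $p$}, we have $w(Y_j)=\frac12$, and the identity is required only over $\Z/p\Z$.
\item In a \emph{partite design}, each $Y_j$ is a $d$-tuple $(Y_j^1,\dots,Y_j^d)$ of sets of measure $\frac12\pm2^{-t}$. We require $h(0,\dots,0)=\sum_jc_jh(Y_j^1,\dots,Y_j^d)$ for every $h:(\Z^\Omega)^d\to G$ that is affine in each argument.
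\end{itemize}
\end{definition}

The next lemma is the hashing argument of \cite{BSS20,ABPSS25}.

\begin{lemma}\label{lem:queries}
Given a $(d,t)$-design and $x\in\{0,1\}^n$, we can sample points $x^{(1)},\dots,x^{(q)}$, each within total variation distance $n2^{-t}$ of uniform, such that $f(x)=\sum_jc_jf(x^{(j)})$ for every $f$ of degree at most $d$. A partite design gives the same for $d$-partite $f$. An exact design modulo $p$ gives uniform points and the identity modulo $p$.
\end{lemma}
\begin{proof}
Draw independent labels $\omega_1,\dots,\omega_n$ from $w$. For $Y\subseteq\Omega$ define $x^Y$ by $x^Y_i=x_i+(1-2x_i)1_Y(\omega_i)$. The function $h(Y)=f(x^Y)$ has degree at most $d$, and $h(\emptyset)=f(x)$. The point $x^Y$ flips each bit of $x$ independently with probability $w(Y)$. So we take $x^{(j)}=x^{Y_j}$.

In the partite case, replace $1_Y$ by the $k$th argument of $h$ when $i$ is in the $k$th part. Then $h$ is affine in each argument.
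\end{proof}

\subsection{Known Results}

A \emph{signed measure} $\nu$ assigns integers to finitely many finite sets. We write $\nu[I]=\sum_{U\supseteq I}\nu(U)$.

\begin{theorem}[Graver and Jurkat \cite{GJ73}, Wilson \cite{Wil73}; see also \cite{Wil90}]\label{thm:gjw}
Let $0\le r\le s\le v-r$, and let $g$ be a signed measure on the $r$-subsets of $[v]$. Suppose that $\binom{s-|I|}{r-|I|}$ divides $g[I]$ for every $I\subseteq[v]$ with $|I|\le r$. Then there is a signed measure $\nu$ on the $s$-subsets of $[v]$ with $\nu[T]=g(T)$ for every $r$-subset $T$.
\end{theorem}

For $|\rho|\le1$ and $\psi:\{0,1\}^n\to\mathbb R$, let $T_\rho\psi(x)$ be the mean of $\psi$ after each bit of $x$ is flipped independently with probability $(1-\rho)/2$. Norms are taken under the uniform distribution.

\begin{theorem}[Hypercontractivity; see \cite{OD14}]\label{thm:hyper}
For $r\ge1$ we have $\|T_\rho\psi\|_r\le\|\psi\|_{1+\rho^2(r-1)}$.
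\end{theorem}

We also use Newton's formula. If $F$ is a rational polynomial of total degree at most $d$ in $m$ variables and $u^*\in\Z^m$, then
\begin{equation}\label{eq:newton}
F(u^*)=\sum_{a\in\mathbb N^m,\ |a|\le d}\binom{u^*}{a}\sum_{0\le u\le a}(-1)^{|a|-|u|}\binom au F(u).
\end{equation}
Here $|a|=\sum_ia_i$ and $\binom ua=\prod_i\binom{u_i}{a_i}$. All the coefficients are integers.

\section{Small Designs Exist in Every Degree}\label{sec:general}

\subsection{Nested Measures}

The average of a polynomial over all $s$-subsets of a ground set is a polynomial in $s$ of no larger degree. The next lemma obtains the same property from measures whose support depends only on $s$.

\begin{lemma}\label{lem:nested}
There are signed measures $\nu_0,\nu_1,\nu_2,\dots$ with the following properties. The measure $\nu_0$ is the unit mass on $\emptyset$. For $s\ge1$, the measure $\nu_s$ is supported on the $s$-subsets of $[2s-1]$. For every $s$ and every finite set $T$,
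\begin{equation}\label{eq:nested}
\nu_s[T]=\binom{s}{|T|}\,\nu_{|T|}(T).
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\nu_0,\dots,\nu_{s-1}$ have been built. View $g=s\,\nu_{s-1}$ as a measure on the $(s-1)$-subsets of $[2s-1]$. For $|I|=i\le s-1$ we have
\[
g[I]=s\binom{s-1}{i}\nu_i(I)=(s-i)\binom si\nu_i(I).
\]
This is divisible by $\binom{s-i}{s-1-i}=s-i$. Theorem~\ref{thm:gjw}, with $r=s-1$ and $v=2s-1$, gives $\nu_s$ with $\nu_s[T]=g(T)$ for all $(s-1)$-sets $T$.

An $s$-set containing $I$ has exactly $s-i$ subsets of size $s-1$ that contain $I$. Hence $(s-i)\nu_s[I]=g[I]$, which proves \eqref{eq:nested} for $|T|<s$. For $|T|\ge s$ it is immediate.
\end{proof}

For example, $\nu_1=\{1\}$ and $\nu_2=\{1,2\}+\{1,3\}-\{2,3\}$. For $s\ge1$, the support of $\nu_s$ has at most $\binom{2s-1}{s}\le4^{s-1}$ sets.

\subsection{The Construction}

\begin{theorem}\label{thm:design}
For all $d,t\ge1$ there is a $(d,t)$-design of size $2^{O(d)}\binom{t+d+1}{d}$. For every prime $p$ with $d<p\le2^t$ there is an exact design modulo $p$ with the same size bound.
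\end{theorem}
\begin{proof}
Fix bits $b_1,\dots,b_t$. They are arbitrary for the first claim, and we choose them at the end for the second. Let
\[
\beta=d+\sum_{j=1}^t(-1/2)^jb_j .
\]
Then $\beta\ge d-2/3\ge d/3$, and $2^t\beta$ is an integer. Let $\Omega$ be the interval $[0,48d)$, cut into cells of length $1/(2^t\beta)$, with the uniform measure. We write $|Y|$ for the length of $Y$. Our goal is to express $h(\emptyset)$ using sets of length close to $24d$.

\emph{Step 1: a coarse move.}
Restrict $h$ to unions of the first $24d$ unit intervals, and interpolate from the ball of radius $d$ around the union of all of them. This writes $h(\emptyset)$ as an integer combination of at most $2^{24d}$ values $h(Y_0)$, where $Y_0\subseteq[0,24d)$ and $|Y_0|=24d-s$ for an integer $0\le s\le d$. If $s=0$ we keep $Y_0$. It remains to treat one set $Y_0$ with $s\ge1$.

\emph{Step 2: one variable for each level.}
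Let $\kappa=s/\beta\le3$. For $0\le j\le t$ and $c\in[6d]$, choose disjoint \emph{atoms} $(j,c)$, each a union of cells of total length $\kappa2^{-j}$. Place the atoms with even $j$ in $[24d,48d)$ and those with odd $j$ in $Y_0$. They fit, because their total lengths are at most $24d$ and $12d$ respectively.

For $U=(U_0,\dots,U_t)$ with $U_j\subseteq[6d]$, let $Y(U)$ be the symmetric difference of $Y_0$ with the atoms $(j,c)$, $c\in U_j$. Then
\begin{equation}\label{eq:length}
|Y(U)|=24d-s+\kappa\sum_{j=0}^t(-1/2)^j|U_j| .
\end{equation}
For $z\in\{0,\dots,3d\}^{t+1}$ define
\[
\bar h(z)=\sum_U\ \prod_{j=0}^t\nu_{z_j}(U_j)\cdot h(Y(U)).
\]
Note that $\bar h(0)=h(Y_0)$. The function $U\mapsto h(Y(U))$ has degree at most $d$. Let $a_T$ be its coefficients, where $T=(T_0,\dots,T_t)$ and $\sum_j|T_j|\le d$. Lemma~\ref{lem:nested} gives
\begin{equation}\label{eq:hbar}
\bar h(z)=\sum_Ta_T\prod_{j=0}^t\nu_{|T_j|}(T_j)\binom{z_j}{|T_j|}.
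\end{equation}
The multiplier of each $a_T$ is an integer-valued polynomial in $z$ of degree at most $d$.

\emph{Step 3: interpolation.}
For $u=(u_0,\dots,u_t)\in\Z^{t+1}$ let
\[
z_0(u)=d+u_0,\qquad z_j(u)=b_j+2u_{j-1}+u_j\quad(1\le j\le t).
\]
The equation $z(u^*)=0$ has the integer solution $u_0^*=-d$, $u_j^*=-b_j-2u^*_{j-1}$. If $u\in\mathbb N^{t+1}$ and $|u|\le d$, then $0\le z_j(u)\le2d+1\le3d$. We may therefore apply \eqref{eq:newton} to each multiplier in \eqref{eq:hbar}. It expresses $h(Y_0)=\bar h(z(u^*))$ as an integer combination of the $\binom{t+d+1}{d}$ values $\bar h(z(u))$ with $u\in\mathbb N^{t+1}$ and $|u|\le d$.

Fix such a $u$. We have $\sum_j\max(z_j(u)-1,0)\le d+3|u|\le4d$. So $\bar h(z(u))$ involves at most $4^{4d}$ sets $Y(U)$, and all of them have $|U_j|=z_j(u)$ for every $j$. By telescoping,
\[
\sum_{j=0}^t(-1/2)^jz_j(u)=\beta+(-1/2)^tu_t .
\]
By \eqref{eq:length}, these sets have length $24d+\kappa(-1/2)^tu_t$. Their measure is within $3d\,2^{-t}/(48d)\le2^{-t}$ of $\frac12$. This proves the first claim.

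\emph{Step 4: exact designs.}
We have $u_t^*=-d(-2)^t-\sum_{j=1}^t(-2)^{t-j}b_j$. As $b$ ranges over $\{0,1\}^t$, the sum takes $2^t$ consecutive integer values. Since $2^t\ge p$, we can choose $b$ so that $p$ divides $u_t^*$. This choice does not depend on $Y_0$.

Since $p>d$, it follows that $p$ divides $\binom{u_t^*}{a_t}$ for $1\le a_t\le d$. Modulo $p$, formula \eqref{eq:newton} therefore uses only points with $u_t=0$. The corresponding sets have measure exactly $\frac12$.
\end{proof}

The construction is efficient. For $s\le3d$, the conditions \eqref{eq:nested} form a solvable system of $2^{O(d)}$ linear equations over $\Z$. We can find an integer solution, with entries of $2^{O(d)}$ bits, in time $2^{O(d)}$ \cite{KB79}. Everything else is explicit. Each set is a union of $O(t+d)$ intervals, and listing the design takes time $2^{O(d)}\mathrm{poly}(t)$ times the size bound.

For integer values we combine exact designs by the Chinese Remainder Theorem. Chinese remaindering was used in this setting in \cite{BBB19}, and congruences between binomial coefficients were used in \cite{BSS20}.

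\begin{corollary}\label{cor:crt}
There are exact designs modulo distinct primes whose product exceeds $2M$, with total size $2^{O(d)}(\lg M)^{1+\gamma}$.
\end{corollary}
\begin{proof}
By Chebyshev's bounds, the primes $p$ with $d<p\le C(d+\lg M)$ have product greater than $2M$, for an absolute constant $C$. For each of them take $t=\lceil\lg p\rceil$. By \eqref{eq:binom}, its design has size $2^{O(d)}p^\gamma$.
\end{proof}

\section{Partite Polynomials Need Fewer Queries}\label{sec:partite}

\subsection{Multiplying Many Numbers}

Let $P(t,d)$ be the least number with the following property. For every vector $a$ with entries in $\{0,\dots,2^t-1\}$, the tensor $a^{\otimes d}$ is an integer combination of at most $P(t,d)$ tensors $v^1\otimes\dots\otimes v^d$, where the $v^i$ are zero-one vectors.

Binary expansion gives $P(t,d)\le t^d$. Clearly $P(t,d+d')\le P(t,d)P(t,d')$, and $P$ is nondecreasing in $t$. It is also nondecreasing in $d$: append an entry $1$ to $a$ and fix one index of the tensor to that position.

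\begin{lemma}\label{lem:toom}
$P(t,d)\le2^{O(d)}t^{1+\gamma}$.
\end{lemma}
\begin{proof}
Fix an integer $\ell\ge8/\gamma$.

\emph{One round.}
Write $a=\sum_{j<t}2^ja_j$ with zero-one vectors $a_j$. Let $r=\lceil t^{1/\ell}\rceil$, let $j_1,\dots,j_\ell$ be the base-$r$ digits of $j$ starting with the least significant, and set
\[
a(\lambda)=\sum_{j<t}\lambda_1^{j_1}\cdots\lambda_\ell^{j_\ell}\,a_j .
\]
Then $a=a(2,2^r,\dots,2^{r^{\ell-1}})$. The entries of $a(\lambda)^{\otimes d}$ have degree less than $dr$ in each $\lambda_i$. The Lagrange polynomials for consecutive integer nodes take integer values at integers. So $a^{\otimes d}$ is an integer combination of the tensors $a(\lambda)^{\otimes d}$ with $\lambda\in\{0,\dots,dr-1\}^\ell$.

There are $(dr)^\ell\le(2d)^\ell t$ such points. At each of them the entries of $a(\lambda)$ lie in $[0,(dr)^{\ell r}]$. With $C_1=4\ell+1$, we conclude that
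\[
P(t,d)\le(2d)^\ell\,t\cdot P(t',d)\qquad\text{for some } t'\le C_1t^{2/\ell}\lg(2d).
\]

\emph{Many rounds.}
Let $t_0=\lceil(C_1\lg(2d))^4\rceil$. If $t>t_0$ then $t'\le\sqrt t$. We repeat the round until the bit length is at most $t_0$. There are at most $1+\lg\lg t$ rounds, and the bit lengths at which they start have product at most $t\,(t')^2$. Using $\lg(2d)\lg\lg t\le\lg^2(2d)+(\lg\lg t)^2$ and $4/\ell\le\gamma/2$, we obtain
\begin{equation}\label{eq:rounds}
P(t,d)\le2^{O(\lg^2(2d))}\,t^{1+\gamma}\,P(t_0,d).
\end{equation}
This also holds trivially if $t\le t_0$.

\emph{Splitting the degree.}
Apply \eqref{eq:rounds} with $t=d=D^2$. For all $D$ at least some constant $D_0\ge2$, it gives
\[
P(D^2,D^2)\le2^DP(D,D^2)\le2^DP(D,D)^D .
\]
So $\phi(D)=\lg P(D,D)/D$ satisfies $\phi(D^2)\le\phi(D)+1/D$. Hence $\phi$ is bounded on the sequence $D_0,D_0^2,D_0^4,\dots$.

For general $d$, let $D$ be the first member of this sequence with $D\ge t_0$. Then $D\le\max(D_0,t_0^2)=O(d)$, and so $P(t_0,d)\le P(D,D)^{\lceil d/D\rceil}=2^{O(d)}$. Substituting this into \eqref{eq:rounds} finishes the proof.
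\end{proof}

The proof is a recursive algorithm. For a vector of length $t$, it spends $\mathrm{poly}(t,d)$ time on each term that it lists.

\subsection{The Construction}

\begin{theorem}\label{thm:partite}
For $t\ge2$ there is a partite $(d,t)$-design of size $2^{O(d)}t^{1+\gamma}$.
\end{theorem}
\begin{proof}
Let $\Omega=\{0,\dots,t-1\}\times[6]$, where $(j,c)$ has weight proportional to $2^{-j}$. For $v=(v_0,\dots,v_{t-1})\in\Z^t$ let
\[
z_j(v)=3-v_0+2v_j-v_{j+1}\quad(j<t-1),\qquad z_{t-1}(v)=3-v_0 .
\]
Define $y(v)\in\Z^\Omega$ to have entry $z_j(v)$ at $(j,1)$ and zeros elsewhere. The map $y$ is affine, and $y(v^*)=0$ for $v^*=(3\cdot2^j)_{j<t}$.

First let $v\in\{0,1\}^t$. Then $1\le z_j(v)\le5$, and
\[
\sum_j2^{-j}(z_j(v)-3)=2^{1-t}v_0-2^{2-t}v_{t-1}.
\]
Call a set \emph{admissible for $v$} if it has exactly $z_j(v)$ elements on each level $j$. The total unnormalized weight is at least $6$, so admissible sets have measure $\frac12\pm2^{-t}$.

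We claim that $y(v)$ is an integer combination, with coefficient sum $1$, of at most $720$ admissible sets. For $1\le s\le5$ let $L_i=[s+1]\setminus\{i\}$. In $\Z^6$ we have
\[
(s,0,0,0,0,0)=\sum_{i=1}^{s+1}1_{L_i}-s\,1_{L_1}.
\]
This is a combination of $s+1$ sets of size $s$, with coefficient sum $1$. Take the product of these five combinations, where all levels with the same value $z_j(v)=s$ use the same set. This proves the claim.

Now let $h$ be affine in each argument, and let $H(v^1,\dots,v^d)=h(y(v^1),\dots,y(v^d))$. We want $h(0,\dots,0)=H(v^*,\dots,v^*)$. Write $H=\sum_{J\subseteq[d]}H_J$, where $H_J$ is linear in each $v^i$ with $i\in J$ and does not depend on the others.

The value $H_J(v^*,\dots,v^*)$ is a linear function of $(v^*)^{\otimes|J|}$. So it is an integer combination of at most $P(t+1,d)$ values of $H_J$ at zero-one vectors. By inclusion-exclusion, each of these is a signed sum of at most $2^d$ values of $H$ at zero-one vectors. By the claim, each of those is an integer combination of at most $720^d$ values of $h$ at tuples of admissible sets. The total is at most $4^d\,720^dP(t+1,d)$, and Lemma~\ref{lem:toom} applies.
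\end{proof}

\section{Errors Can Be Corrected up to Half the Distance}\label{sec:errors}

\subsection{Combining Guesses}

A \emph{guess} for a value $v\in G$ is a random element of $G\cup\{\bot\}$. Its \emph{advantage} is the probability that it equals $v$, minus the probability that it is neither $v$ nor $\bot$. The advantage lies in $[-1,1]$ and is linear under mixtures. It is important below that it may be negative.

\begin{lemma}\label{lem:combine}
Let $v_1,\dots,v_k\in G$. Suppose that procedure $i$ receives candidates for $v_1,\dots,v_{i-1}$ and, when they are correct, guesses $v_i$ with advantage at least $\sigma$. The real number $\sigma$ need not be known. Then, with $O(\eps^{-2}\lg(k/\eps))$ runs of each procedure, we can guess any given $G$-valued function of $(v_1,\dots,v_k)$ with advantage at least $\sigma-\eps$.
\end{lemma}
\begin{proof}
Process $i=1,\dots,k$ in order, running procedure $i$ repeatedly. The \emph{score} of $u\in G$ is the fraction of runs that output $u$, minus the fraction that output another element of $G$. Let $u_i$ be a most frequent output in $G$, or $0$ if there is none, and let $\tau_i$ be its score. Let $\tau=\max(0,\min_i\tau_i)$. With probability $\tau$, output the given function of $(u_1,\dots,u_k)$. Otherwise output $\bot$.

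Put $\sigma'=\sigma-\eps/2$. By Hoeffding's inequality, except with probability $\eps/4$, the value $v_i$ has score at least $\sigma'$ at every stage that is reached with correct candidates. Assume that this holds.

If all the $u_i$ are correct, the conditional advantage is $\tau\ge\sigma'$. Otherwise consider the first $i$ with $u_i\ne v_i$. A value with positive score is the unique most frequent one, so $\sigma'\le0$. The scores of two distinct values sum to at most $0$, so $\tau_i\le-\sigma'$. Hence $\tau\le-\sigma'$, and the conditional advantage is at least $-\tau\ge\sigma'$.

The exceptional event lowers the advantage by at most $2\cdot\eps/4$.
\end{proof}

\subsection{The Uniform Distribution}

In this subsection $A$ has error $\delta\in[0,1]$ under the uniform distribution. We do not assume that $\delta$ is small or known. The first lemma reduces the error by decoding on a random subcube, as in \cite{ABPSS24}.

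\begin{lemma}\label{lem:local}
Let $0<\eps,\eta\le1/2$. There is a procedure that makes $\eps^{-O(d)}\eta^{-\gamma}$ calls to $A$ and, for all but an $\eta$ fraction of the inputs $x$, guesses $f(x)$ with advantage at least $1-2^{d+1}e^{2\eps d}\delta-2\eps$.
\end{lemma}
\begin{proof}
Set
\[
\delta_0=\eps\,2^{-d-1}e^{-2\eps d},\qquad r=2+\Big\lceil\frac{\ln(1/\eta)}{\eps d}\Big\rceil,\qquad \lambda=r\ln(1/\delta_0),\qquad m=\lceil4\lambda/\eps\rceil .
\]
Then $d\le m=O(\eps^{-3}(d+\lg(1/\eta)))$. Let $\psi(x)=\Pr[A(x)\ne f(x)]$, so that $\E\psi=\delta$.

\emph{The procedure.}
Choose $\pi:[n]\to[m]$ uniformly. For $y\in\{0,1\}^m$, let $x^y$ be $x$ with bit $i$ flipped whenever $y_{\pi(i)}=1$. Write $f(x^y)=\sum_{|S|\le d}a_S\prod_{c\in S}y_c$. Then $f(x)=a_\emptyset$.

We guess the coefficients in order of nonincreasing $|S|$, following Reed. To guess $a_S$, choose $y$ uniformly and call $A$ on the $2^{|S|}$ points $x^{y'}$ where $y'$ agrees with $y$ outside $S$. If all the answers are correct, their alternating sum is
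\[
\sum_{S'\supseteq S}a_{S'}\prod_{c\in S'\setminus S}y_c .
\]
We subtract the terms with $S'\ne S$, using the earlier candidates. Some answer is wrong with probability at most $2^d\,\E_y\psi(x^y)$. So, for fixed $\pi$, each guess has advantage at least $1-2^{d+1}\E_y\psi(x^y)$.

Apply Lemma~\ref{lem:combine} and average over $\pi$. We guess $f(x)$ with advantage at least
\begin{equation}\label{eq:adv}
1-2^{d+1}\bar\psi(x)-\eps,\qquad\text{where }\ \bar\psi=\E_y\,T_{\rho(y)}\psi\ \text{ and }\ \rho(y)=1-2|y|/m .
\end{equation}

\emph{Most inputs are good.}
Let $\delta_1=\min(1,\delta+\delta_0)$. Since $0\le\psi\le1$ and $\delta_0\le\delta_1\le1$, Theorem~\ref{thm:hyper} gives
\[
\|T_\rho\psi\|_r\le\delta_1^{1/(1+\rho^2(r-1))}\le\delta_1^{1-r\rho^2}\le\delta_1e^{\lambda\rho^2}.
\]
The variable $\rho(y)$ is the mean of $m$ independent signs. For a standard Gaussian $Z$ we therefore have
\[
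\E_ye^{\lambda\rho(y)^2}=\E_Z\E_ye^{\sqrt{2\lambda}Z\rho(y)}\le\E_Ze^{\lambda Z^2/m}=(1-2\lambda/m)^{-1/2}\le e^\eps .
\]
Thus $\|\bar\psi\|_r\le e^\eps\delta_1$. By Markov's inequality, $\bar\psi(x)\le e^{2\eps d}(\delta+\delta_0)$ except on a fraction $e^{-\eps dr}\le\eta$ of the inputs. Substituting into \eqref{eq:adv} gives the claimed advantage.

\emph{Cost.}
The number of coefficients is $k\le(em/d)^d$. By \eqref{eq:binom} with $\gamma/3$ in place of $\gamma$, this is at most $\eps^{-O(d)}\eta^{-\gamma/3}$. The numbers of calls and of group operations are both at most $\eps^{-O(d)}k^3$.
\end{proof}

\begin{lemma}\label{lem:uniform}
Let $0<\eps\le1/2$. In each of the cases (a), (b), (c) of Theorem~\ref{thm:main}, there is a procedure that makes $\eps^{-O(d)}\Phi^{1+\gamma}$ calls to $A$ and, for \emph{every} $x$, guesses $f(x)$ with advantage at least $1-2^{d+1}e^{2\eps d}\delta-4\eps$.
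\end{lemma}
\begin{proof}
We first sample points $x^{(1)},\dots,x^{(q)}$ whose values determine $f(x)$.

In case (a) we use Theorem~\ref{thm:design} and in case (b) we use Theorem~\ref{thm:partite}, together with Lemma~\ref{lem:queries}. In both cases $q\le2^{O(d)}2^{t/2}$. So some $t=O(d+\lg(n/\eps))$ satisfies $qn2^{-t}\le\eps/4$. In case (c) we use Corollary~\ref{cor:crt}. There the points are exactly uniform, and the residues of $f(x)$ determine it in $[-M,M]$. In all three cases $q\le\eps^{-O(d)}\Phi^{1+\gamma}$.

Use Lemma~\ref{lem:local} with $\eta=\eps/(4q)$. Except with probability $q\eta+\eps/4=\eps/2$, none of the sampled points is exceptional for that lemma. Conditioned on such points, Lemma~\ref{lem:combine} guesses $f(x)$ with advantage at least $1-2^{d+1}e^{2\eps d}\delta-3\eps$. The exceptional event costs at most a further $\eps$.

The number of calls is $\eps^{-O(d)}q^{1+2\gamma}$. Running the argument with a smaller $\gamma$ gives the stated bound.
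\end{proof}

\subsection{Arbitrary Bias}

For $\mu\le1/2$, a $\Ber[\mu]$ input is a uniformly random subset of a $\Ber[2\mu]$ set. A similar restriction is used in \cite{ABSS25b} to bound the distance of polynomials on slices. We use it to reduce to the uniform case.

\begin{reminder}{Theorem~\ref{thm:main}}
If $A$ has error at most $\frac12((1-\eps)\alpha)^d$ on $\Ber[\mu]^n$, then $f$ can be computed on every input with probability at least $2/3$, using $N=(\eps\alpha)^{-O(d)}\Phi^{1+\gamma}$ calls to $A$ and $N\cdot n\cdot\polylog(nN)$ further steps.
\end{reminder}
\begin{proof}
Complementing all the input bits preserves each of the three cases, so assume $\alpha=\mu\le1/2$. Let $\delta$ be the error of $A$, and set
\[
\xi=\eps/20,\qquad m=\lceil2d/(\mu\xi)\rceil,\qquad k=\lfloor2\mu m\rfloor .
\]
Choose $p_0\in[0,1]$ with $p_0+(1-p_0)k/m=2\mu$. Independently put each coordinate in class $0$ with probability $p_0$, and otherwise in a uniformly random class in $[m]$. For $S\subseteq[m]$, let $W_S$ be the union of class $0$ and the classes in $S$.

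Let $x$ be the input. The function $S\mapsto f(x\cap W_S)$ has degree at most $d$, and it equals $f(x)$ at $S=[m]$. So $f(x)$ is an explicit integer combination of the values $f(x\cap W_S)$ with $|S|\le d$. There are at most $(em/d)^d=(\eps\mu)^{-O(d)}$ of them.

For a $k$-subset $K\subseteq[m]$, define $f_K(y)=f(y\cap W_K)$ and $A_K(y)=A(y\cap W_K)$. The polynomial $f_K$ falls in the same case as $f$. Let $\delta_K$ be the error of $A_K$ on uniform $y$, and let $\bar\delta$ be the average of $\delta_K$ over all $K$. For each fixed $K$, the set $W_K$ is distributed as $\Ber[2\mu]^n$. Therefore $\E\bar\delta=\delta$, where the expectation is over the classes.

Now fix the classes. To guess $f(x\cap W_S)$, choose a uniformly random $k$-set $K\supseteq S$. Apply Lemma~\ref{lem:uniform}, with parameter $\xi$, to $f_K$ and $A_K$ at the point $x\cap W_S$. A uniformly random $k$-set contains $S$ with probability at least
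\[
\Big(\frac{k-d}{m}\Big)^d\ge\Big(2\mu-\frac{2d}{m}\Big)^d\ge\big(2\mu(1-\xi/2)\big)^d\ge(2\mu)^de^{-\xi d}.
\]
Hence $\E[\delta_K\mid K\supseteq S]\le(2\mu)^{-d}e^{\xi d}\,\bar\delta$ for \emph{every} $S$ with $|S|\le d$. So each of our guesses has advantage at least $1-2\mu^{-d}e^{3\xi d}\,\bar\delta-4\xi$.

Combine the guesses by Lemma~\ref{lem:combine}, and then average over the classes. Since $\delta\le\frac12\mu^de^{-\eps d}$, we guess $f(x)$ with advantage at least
\[
1-2\mu^{-d}e^{3\xi d}\delta-5\xi\ \ge\ 1-e^{-17\eps/20}-\eps/4\ \ge\ 0.4\,\eps .
\]
Repeat the whole procedure $O(\eps^{-2})$ times and return the most frequent answer other than $\bot$. By Hoeffding's inequality it is correct with probability at least $2/3$.

The total number of calls is $(\eps\mu)^{-O(d)}\Phi^{1+\gamma}$. Preparing a query takes $n\cdot\polylog(nN)$ steps. The designs are built within the time bounds noted after Theorem~\ref{thm:design} and Lemma~\ref{lem:toom}. Their coefficients have $2^{O(d)}\mathrm{poly}(t)$ bits and are applied by repeated doubling. These costs and the votes fit in the stated bound once the constant in $O(d)$ is enlarged.
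\end{proof}

\section{Implications and Limits}\label{sec:impl}

\subsection{The Framework and the Factored Problems}

\begin{proof}[Proof of Corollary~\ref{cor:framework}]
If $d=o(\lg n)$, then $2^{O(d)}(2+\lg n/d)^{2d}=n^{o(1)}$. So part (i) follows from Theorem~\ref{thm:main}(a).

For part (ii), apply the theorem with $\eps/d$ in place of $\eps$, and note that $\frac12(1-\eps/d)^d\ge\frac12-\eps$. The extra factor is $d^{O(d)}=n^{o(1)}$.

Over $\Z$, we replace overlong answers of $A$ by $0$. All intermediate values then have $n^{o(1)}$ bits, so each group operation takes $n^{o(1)}$ time. A majority vote over $O(\lg^2n)$ runs gives the stated error.
\end{proof}

A \emph{factored vector} $v$ is a tuple of $g$ sets $v[1],\dots,v[g]\subseteq\{0,1\}^b$, given by its $g2^b$ indicator bits. For a predicate $\mathfrak f$ on $k$ strings of $b$ bits, the problem $\#\mathrm{F}k\text{-}\mathfrak f$ takes $k$ lists $V_1,\dots,V_k$ of $n$ factored vectors each and asks for
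\begin{equation}\label{eq:factored}
\sum_{v_1\in V_1,\dots,v_k\in V_k}\ \prod_{i=1}^g\ \sum_{(s_1,\dots,s_k)\in\mathfrak f^{-1}(1)}\ \prod_{j=1}^k\mathbf 1\big[s_j\in v_j[i]\big].
\end{equation}
In $\#\mathrm{F}\mathfrak fk\mathrm C$ the factored vectors label the edges of a complete $k$-partite graph with $n$ nodes in each part, and a missing edge is labeled by empty sets. The outer sum runs over the $k$-cliques, and $\mathfrak f$ takes one string from each of the $\binom k2$ edges.

\begin{proof}[Proof of Corollary~\ref{cor:factored}]
As observed in \cite{DLV20}, expression \eqref{eq:factored} is a $kg$-partite polynomial in the input bits, with one part for each pair $(i,j)$. The clique version is $\binom k2g$-partite in the same way. The input length is $n^{O(1)}$ and the output has $\polylog(n)$ bits. Theorem~\ref{thm:main}(b) bounds the number of calls, and Corollary~\ref{cor:framework} gives the running times.
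\end{proof}

\subsection{Black-Box Reductions Cannot Do Better}

\begin{reminder}{Theorem~\ref{thm:lower}}
A black-box reduction for $d$-partite polynomials cannot tolerate error $\frac12\alpha^d$. If it tolerates error $d\,e^{-\alpha\lfloor n/d\rfloor/12}$, then it makes at least $\frac13(3\alpha/2)^{-d}$ calls.
\end{reminder}
\begin{proof}
By symmetry assume $\mu=\alpha$. Take $d$ parts, each with at least $\lfloor n/d\rfloor$ variables. For a set $S$ with one variable from each part, let $f_S=\prod_{i\in S}x_i$. On the all-ones input, the reduction must distinguish $f_S$ from the zero polynomial.

For the first claim, let $A(x)$ return $f_S(x)$ or $0$ according to a fair coin. This algorithm has error $\frac12\alpha^d$ for both polynomials, so no reduction is correct for both.

For the second claim, call $x$ \emph{light} if at most a $3\alpha/2$ fraction of the bits in each part are ones. By a Chernoff bound, a random input fails to be light with probability at most $d\,e^{-\alpha\lfloor n/d\rfloor/12}$. Let $A_S$ equal $f_S$ on light inputs and $0$ elsewhere.

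Choose $S$ uniformly. Any fixed query to $A_S$ returns a nonzero answer with probability at most $(3\alpha/2)^d$. So a reduction with $N$ adaptive calls distinguishes $A_S$ from the all-zero oracle with probability gap at most $N(3\alpha/2)^d$. Correctness requires a gap of at least $1/3$.
\end{proof}

\section{Future Work}\label{sec:future}

Two natural strengthenings of Theorem~\ref{thm:main} are not proved here.

\paragraph{The constant $1/2$ at the top of the range.}
Can error $(\frac12-\eps)\alpha^d$ be corrected with $n^{o(1)}$ overhead for all $d=o(\lg n)$? Our reduction pays $d^{O(d)}$ for this. The obstacle is Lemma~\ref{lem:local}. When $m\ll d^2$, hashing into $m$ classes typically merges several of the variables of an error such as $x_1\cdots x_{d+2}$. On a subcube through a point of its support, that error then looks like a polynomial of degree at most $d$.

\paragraph{One bound for all polynomials.}
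Do $2^{O(d)}\polylog(n)$ calls suffice, uniformly in $d$, for polynomials that are neither partite nor bounded and integer-valued? A test case is an arbitrary polynomial of degree $\sqrt{\lg n}$ over a large prime field, where our bound is $2^{O(\sqrt{\lg n}\,\lg\lg n)}$.

\end{document}
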